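\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Xb}{\bar{X}}
\newcommand{\Yb}{\bar{Y}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ni}{\mathrm{Ni}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Reduction of $\SL_2(p)$-covers via parabolic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Bouw and Wewers which says
  which three point covers with Galois group $\SL_2(p)$ have bad
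  reduction at $p$. The proof needs no semistable models and no
  Hurwitz spaces. It comes down to the Riemann--Hurwitz inequality for
  a rational function, which shows that a certain parabolic bundle on
  the projective line is isomorphic to its Frobenius pullback.
  Combined with the structure theorem of Raynaud and Wewers, the
  method also gives the stable reduction of the covers with bad
  reduction.
\end{abstract}

\section*{Introduction}

A Galois cover of the projective line branched at $0$, $1$ and $\infty$
has good reduction at every prime which does not divide the order of
its group. At the other primes the question is hard, since it amounts
to describing the finite quotients of a tame fundamental group in
positive characteristic. Bouw and Wewers \cite[Theorem 5.6]{BW} answer
it for the group $\SL_2(p)$ and the prime $p$, in terms of the
conjugacy classes of the local monodromy. Their theorem is a main input
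to the recent work of Chen \cite{Chen} on generalized Markoff surfaces.

The proof in \cite{BW}, which is the only one we know of, constructs
all covers with bad reduction. It starts from the description of the
stable reduction due to Raynaud \cite{Raynaud} and Wewers
\cite{Wewers}. The possible tails are classified with the help of
Bouw's results on the reduction of Hurwitz spaces of metacyclic covers
and of a lemma of Pries. They are then combined with a solution of a
hypergeometric equation and lifted to characteristic zero by the
lifting theorem of \cite{Wewers}.

\vspace{1ex}
Here we construct the covers with \emph{good} reduction, which turns
out to be much easier. The eigenvalues of the local monodromy define
three weights $0<w_i<1/2$, and the criterion for good reduction is
\begin{equation}\label{ineq}
   w_1+w_2+w_3<1,\qquad
   w_i<w_j+w_h\quad\text{for }\{i,j,h\}=\{1,2,3\}.
\end{equation}
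A tame cover in characteristic $p$ yields a stable parabolic bundle
with these weights, and counting sections gives \eqref{ineq}.
Conversely, if \eqref{ineq} holds, there is exactly one such bundle.
Its Frobenius pullback has the same weights and is again stable. So the
two are related by a matrix $A$, and the equation $v=Av^{(p)}$ defines
the required tame cover. Apart from basic facts on curves, the proof
uses only Lang's theorem and Grothendieck's specialization theorem.

The statement in \cite{BW} needs a normalization of the signs of the
three conjugacy classes, without which it is false. Theorem \ref{main}
covers all choices of signs and is the printed statement for the
normalized choice; see the end of Section \ref{countsec}. That the
statement needs a correction is also noted by Chen, who devotes an
appendix of \cite{Chen} to this. We have not compared the two
formulations and claim no priority for ours.

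\vspace{1ex}
The tools we use are known. Parabolic bundles are due to Mehta and
Seshadri \cite{MS}, and those coming from three point covers are
studied in \cite{DJ}. Over the complex numbers, \eqref{ineq} is the
classical condition for the existence of a stable one \cite{Biswas}.
The passage from Frobenius periodic bundles to \'etale covers is that
of Lange and Stuhler \cite{LS}. Our key step, Proposition
\ref{frobprop}, is in essence a case of Han's theorem on syzygy gaps,
and the idea of proving it from the Riemann--Hurwitz inequality (in the
form of Mason's theorem) is Monsky's \cite{Monsky}. The closest results
are the Frobenius periodicities on Fermat curves found by Brenner and
Kaid \cite{BrennerKaid} and by Brinkmann and Kaid
\cite{BrinkmannKaid}, which correspond to three equal weights. What we
add is the observation that these ideas prove the theorem of Bouw and
Wewers, together with the direct treatment of the tails in Section
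\ref{stablesec}.

Section \ref{bundlesec} treats the stable parabolic bundle and its
Frobenius pullback. Section \ref{tamesec} relates it to tame covers,
and Section \ref{countsec} contains the main theorem. Section
\ref{stablesec} is a complement on which the main theorem does not
depend. There we take the general structure theorem of Raynaud and
Wewers as given and recover the description of the stable reduction in
\cite{BW}, again without lifting and without Hurwitz spaces.

\section{The stable parabolic bundle}\label{bundlesec}

Throughout, $k$ is an algebraically closed field of characteristic
$p\geq5$. We put $X=\PP^1_k$, $F=k(x)$, $(x_1,x_2,x_3)=(0,1,\infty)$
and $U=X-\{x_1,x_2,x_3\}$. Let $t_i$ be a local parameter at $x_i$. In
this section and the next we fix $w=(w_1,w_2,w_3)$ with $0<w_i<1/2$,
where each $w_i$ equals $l_i/(p-1)$ or $l_i/(p+1)$ for an integer
$l_i$. Thus
\begin{equation}\label{pw}
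     pw_i=l_i\pm w_i.
\end{equation}

\begin{defn}
  A \emph{parabolic bundle} of weight $w$ is a vector bundle $E$ on
  $X$ of rank two and degree zero, together with a line $\ell_i$ in
  the fiber at each $x_i$. A local basis $(e_i,e_i')$ at $x_i$ is
  \emph{adapted} if $e_i(x_i)\in\ell_i$. For a nonzero rational
  section $s$ put $\nu_\xi(s)=\ord_\xi(s)$ if $\xi\in U$, and, in an
  adapted basis,
  \begin{equation}\label{nu}
     \nu_{x_i}(\alpha e_i+\beta e_i')
        =\min(\ord_{x_i}\alpha+w_i,\ \ord_{x_i}\beta-w_i).
  \end{equation}
  Put $\deg s=\sum_{\xi\in X}\nu_\xi(s)$. We call $E$ \emph{stable} if
  $\deg s<0$ for all $s\neq0$.
\end{defn}

The number \eqref{nu} is $\ord_{x_i}(s)+w_i$ if the leading coefficient
of $s$ lies in $\ell_i$, and $\ord_{x_i}(s)-w_i$ otherwise. So it does
not depend on the adapted basis.

Let $E_0$ be the bundle $\OO_X^2$, where $\ell_i\subset k^2$ is the line
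given by the point $x_i\in\PP^1(k)$. We choose adapted bases with
$e_i,e_i'\in\FF_p^2$. A rational section $s=(s_1,s_2)$ defines a map
$\varphi=s_1/s_2:X\to\PP^1$. Let $d$ be its degree and $m_i$ the
multiplicity with which it takes the value $x_i$ at the point $x_i$. (So
$m_i=0$ if $\varphi(x_i)\neq x_i$, and $m_i=\infty$ if $\varphi$ is the
constant $x_i$.) We have $\sum_\xi\ord_\xi(s)=-d$, and
$\ord_{x_i}\beta=\ord_{x_i}(s)+m_i$ in \eqref{nu}. Hence
$\deg s=\Delta_1(\varphi)$, where
\[
     \Delta_c(\varphi):=-d+\sum_{i=1}^3\min(cw_i,\ m_i-cw_i).
\]

\begin{prop}\label{stableprop}
  A stable parabolic bundle of weight $w$ exists if and only if
  \eqref{ineq} holds. In this case it is isomorphic to $E_0$.
\end{prop}

\begin{proof}
  Let $E$ be stable and $\xi\in U$. By Riemann--Roch, $h^0(E)\geq2$
  and $h^0(E(\xi))\geq4$. To take a value in $\ell_i$ at $x_i$ is one
  linear condition on a section. So $E$ has a nonzero section of degree
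  at least $w_i-w_j-w_h$, and a nonzero rational section of degree at
  least $w_1+w_2+w_3-1$. This gives \eqref{ineq}.

  A nonzero global section of $E$ with a zero would have degree at
  least $1-w_1-w_2-w_3>0$. Therefore $H^0(E)$ injects into every fiber,
  and $E$ is trivial. If $\ell_i=\ell_j$, a constant section has degree
  at least $w_i+w_j-w_h>0$. So the three lines are distinct, and
  $E\cong E_0$.

  Conversely, assume \eqref{ineq}. If $d\geq1$ then
  $\Delta_1(\varphi)\leq-1+w_1+w_2+w_3<0$. If $\varphi$ is constant, at
  most one $m_i$ is nonzero, and $\Delta_1(\varphi)\leq w_i-w_j-w_h<0$
  for some $i$. Hence $E_0$ is stable.
\end{proof}

The \emph{Frobenius pullback} of $E_0$ is the following parabolic bundle
$E_1$. It agrees with $\OO_X^2$ over $U$ and has the local basis
\[
       t_i^{-l_i}e_i,\qquad t_i^{l_i}e_i'
\]
at $x_i$. In particular, it has degree zero. Its marked line at $x_i$ is
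spanned by the first of these vectors if the sign in \eqref{pw} is $+$,
and by the second if it is $-$. We give $E_1$ the same weight $w$. By
\eqref{pw}, we have in both cases
\[
   \nu_{x_i}(\alpha e_i+\beta e_i')
       =\min(\ord_{x_i}\alpha+pw_i,\ \ord_{x_i}\beta-pw_i).
\]
So the degree of $s\in F^2$ as a rational section of $E_1$ is
$\Delta_p(\varphi)$.

\begin{prop}\label{frobprop}
  If \eqref{ineq} holds, then $E_1\cong E_0$.
\end{prop}

\begin{proof}
  By Proposition \ref{stableprop} it suffices to show that
  $\Delta_p(\varphi)<0$ for every $\varphi$. If $\varphi$ is constant
  or inseparable, then $\varphi=\psi^p$ for some $\psi:X\to\PP^1$. The
  numbers $d$ and $m_i$ for $\varphi$ are $p$ times those for $\psi$, so
  $\Delta_p(\varphi)=p\,\Delta_1(\psi)<0$.

  Otherwise the Riemann--Hurwitz formula gives
  $\sum_i(m_i-1)\leq2d-2$. Thus the integer $r:=m_1+m_2+m_3-2d$ is at
  most $1$. Since $2\min(\tau,m-\tau)=m-|m-2\tau|$, we have
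  \[
        2\Delta_p(\varphi)=r-\sum_{i=1}^3|m_i-2pw_i|.
  \]
  By \eqref{pw}, the $i$th term of the sum is at least $2w_i$ if $m_i$
  is even, and at least $1-2w_i$ if $m_i$ is odd. It is positive in
  either case, so we are done if $r\leq0$. If $r=1$, then one or three
  of the $m_i$ are odd. The sum is then at least $1-2w_i+2w_j+2w_h$ or
  $3-2(w_1+w_2+w_3)$, respectively. Both numbers exceed $1$, by
  \eqref{ineq}.
\end{proof}

\section{Tame covers in characteristic $p$}\label{tamesec}

Fix a compatible system of primitive roots of unity $\zeta_n\in k$, for
$n$ prime to $p$, and write $\theta(m/n)=\zeta_n^m$. Let $\pi^{\rm t}$
be the tame fundamental group of $U$. Let $\gamma_i\in\pi^{\rm t}$ be a
canonical generator of inertia at $x_i$, so that
$\gamma_i(t_i^{1/n})=\zeta_nt_i^{1/n}$. A \emph{representation of
weight $w$} is a continuous homomorphism
$\rho:\pi^{\rm t}\to\GL_2(\FF_p)$ such that $\rho(\gamma_i)$ has the
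eigenvalues $\theta(w_i)$ and $\theta(-w_i)$. Its image lies in
$\SL_2(p)$, since the conjugates of the $\gamma_i$ generate
$\pi^{\rm t}$ topologically.

We write $v^{(p)}$ for the vector obtained from $v$ by raising the
coordinates to the $p$th power. Lang's theorem \cite{Lang} says that for
$M\in\GL_2(k)$ the solutions of $v=Mv^{(p)}$ form an $\FF_p$-vector
space $V$ with $V\otimes k=k^2$.

\begin{prop}\label{tameprop}
\begin{itemize}
\item[(i)] If there is an absolutely irreducible representation of
  weight $w$, then \eqref{ineq} holds.
\item[(ii)] If \eqref{ineq} holds, then there is a representation of
  weight $w$.
\end{itemize}
\end{prop}

\begin{proof}
  (i) Let $W\to X$ be the Galois cover defined by $\rho$, with group
  $\Gamma\subset\SL_2(p)$ and function field $L$. By Galois descent,
  \begin{equation}\label{D}
     D=\{\,s\in L^2\mid\rho(\gamma)\,\gamma(s)=s
           \text{ for all }\gamma\,\}
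  \end{equation}
  has dimension two over $F$, and $\OO_W^2$ descends over $U$ to a
  vector bundle $E$ with generic fiber $D$. The completion of $D$ at
  $x_i$ has the basis $t_i^{w_i}c$, $t_i^{-w_i}c'$, where $c,c'\in k^2$
  are eigenvectors of $\rho(\gamma_i)$ for $\theta(-w_i)$ and
  $\theta(w_i)$. We extend $E$ to $X$ by declaring this to be an adapted
  basis. The determinant $\bigwedge^2D\to F$ takes every local basis to
  a unit. So $E$ has degree zero and is a parabolic bundle.

  By construction $\nu_\xi(s)=\min(\ord_\xi s_1,\ord_\xi s_2)$ for all
  $\xi\in X$, where the valuation $\ord_\xi$ is extended to $L$ in any
  way. Summing over $\xi$, we get
  \begin{equation}\label{degs}
       \deg s=-\frac{\deg(s_1/s_2:W\to\PP^1)}{|\Gamma|}.
  \end{equation}
  If $s_1/s_2$ is constant, its value is a $\Gamma$-stable line in
  $k^2$. There is no such line, so $E$ is stable. Now apply Proposition
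  \ref{stableprop}.

  (ii) Let $A\in\GL_2(F)$ be the matrix of an isomorphism $E_1\to E_0$
  (Proposition \ref{frobprop}). It is regular and invertible on $U$.
  Therefore the equation
  \begin{equation}\label{lang}
        v^{(p)}=A^{-1}v
  \end{equation}
  defines a finite \'etale $U$-scheme of degree $p^2$. Its solutions
  form a two-dimensional $\FF_p$-vector space $V$ on which $\pi_1(U)$
  acts.

  Fix $i$ and put $t=t_i$, $N=p^2-1$ and $S=k[[t^{1/N}]]$. For a
  parabolic bundle $E$ with adapted basis $(e,e')$ at $x_i$, let
  $\Lambda(E)$ be the $S$-lattice spanned by $t^{-w_i}e$ and
  $t^{w_i}e'$. It is independent of the adapted basis, because
  $0<2w_i<1$. Hence $A\Lambda(E_1)=\Lambda(E_0)$. Now $\Lambda(E_0)$ has
  the basis $b=t^{-w_i}e_i$, $b'=t^{w_i}e_i'$, and by \eqref{pw} the
  lattice $\Lambda(E_1)$ has the basis $b^{(p)}$, $b'^{(p)}$. In
  coordinates with respect to $b,b'$, equation \eqref{lang} therefore
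  reads $v=Mv^{(p)}$ with $M\in\GL_2(S)$.

  By Hensel's lemma all $p^2$ solutions lie in $\Lambda(E_0)$, so $V$ is
  tame at $x_i$. By Lang's theorem, reduction gives an isomorphism
  \[
       V\otimes k\;\cong\;\Lambda(E_0)/t^{1/N}\Lambda(E_0),
  \]
  which commutes with $\gamma_i$. Since $\gamma_i$ multiplies $b$ by
  $\theta(-w_i)$ and $b'$ by $\theta(w_i)$, the representation $V$ has
  weight $w$.
\end{proof}

\section{The covers with bad reduction}\label{countsec}

Put $G=\SL_2(p)$. The elements of a conjugacy class $C$ of $G$ have
eigenvalues $\theta(\pm w)$ for a unique $w=w(C)\in[0,1/2]$, and
$w(-C)=1/2-w(C)$. A noncentral class has order prime to $p$ if and only
if $0<w(C)<1/2$, and it is then determined by its weight. Following
\cite{BW}, we write $C(l)$ and $\tilde C(l)$ for the classes of this
kind with weight $l/(p-1)$ and $l/(p+1)$, and we put
\[
     a(C(l))=p-1-2l,\qquad a(\tilde C(l))=p+1-2l.
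\]

Let $K$ be an algebraic closure of the fraction field of the ring of Witt
vectors over $k$. We choose compatible roots of unity in $K$ which lift
the $\zeta_n$. The fundamental group $\pi$ of $\PP^1_K-\{0,1,\infty\}$ is
the profinite group generated by canonical inertia generators
$\gamma_1,\gamma_2,\gamma_3$, subject to $\gamma_1\gamma_2\gamma_3=1$.
Let $\bC=(C_1,C_2,C_3)$ be a triple of noncentral classes, and put
\[
   T(\bC)=\{\,(g_1,g_2,g_3)\in C_1\times C_2\times C_3\mid g_1g_2g_3=1\,\}.
\]
The set $\Ni(\bC)$ of isomorphism classes of connected $G$-covers of
$\PP^1_K$ branched at $0,1,\infty$ with class vector $\bC$ is the set of
triples in $T(\bC)$ which generate $G$, modulo conjugation by $G$.

A cover has \emph{good reduction} if it extends to a tame cover of
$\PP^1$ over the valuation ring of $K$, \'etale outside the three
sections. Equivalently, its stable reduction is separable; see
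\cite[\S1]{Wewers}. Grothendieck's specialization theorem
\cite[XIII, \S2]{SGA1} provides a surjection $\pi\to\pi^{\rm t}$ which
respects canonical inertia generators. A Galois cover has good reduction
if and only if its monodromy factors through $\pi^{\rm t}$, and this is
always the case if its group has order prime to $p$.

\begin{defn}
  Put $|\bC|=w(C_1)+w(C_2)+w(C_3)$. We call $\bC$ \emph{hyperbolic} if
  $|\bC|>1$. The four \emph{twists} of $\bC$ are the triples
  $\epsilon\bC=(\epsilon_1C_1,\epsilon_2C_2,\epsilon_3C_3)$ with
  $\epsilon_i=\pm1$ and $\epsilon_1\epsilon_2\epsilon_3=1$.
\end{defn}

With $w_i=w(C_i)$, the four numbers $|\epsilon\bC|$ are $w_1+w_2+w_3$
and $1+w_i-w_j-w_h$. So \eqref{ineq} says that all of them are less than
$1$. Any two of them add up to at most $2$. Hence if one exceeds $1$, the
other three are less than $1$.

Suppose that the $C_i$ have order prime to $p$, and put $a_i=a(C_i)$. Then
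$\bC$ is hyperbolic if and only if
\begin{equation}\label{cond}
\begin{split}
   &a_1+a_2+a_3<p-1,\quad\text{or}\\
   &a_1+a_2+a_3=p-1\text{ and some $C_i$ is of the form $\tilde C(l)$.}
\end{split}
\end{equation}
Indeed, $1-2w_i=a_i/(p\mp1)$, so $|\bC|>1$ means that
$\sum_ia_i/(p\mp1)<1$. The $a_i$ are positive and even. If
$\sum a_i\geq p+1$, the sum is at least $1$. If $\sum a_i\leq p-1$, it is
at most $1$, with equality exactly when $\sum a_i=p-1$ and all
denominators are $p-1$.

The next lemma is the usual rigidity statement, which goes back to
Macbeath \cite{Macbeath}.

\begin{lem}\label{rigid}
\begin{itemize}
\item[(i)] If $|\epsilon\bC|=1$ for some twist, then $\Ni(\bC)$ is empty.
\item[(ii)] Suppose that this is not the case and that the $C_i$ have
  order prime to $p$. Then $T(\bC)$ is nonempty, its elements are
  absolutely irreducible, and $\PGL_2(p)$ acts simply transitively on it.
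\end{itemize}
\end{lem}

\begin{proof}
  Put $\theta_i=\theta(w_i)$ and $\tau_i=\theta_i+\theta_i^{-1}$. Let
  $\mathcal A$ be the $\FF_p$-algebra with generators $g_1,g_2,g_3$ and
  relations $g_i^2-\tau_ig_i+1=0$, $g_1g_2g_3=1$. In $\mathcal A$ we have
  $(\tau_2-g_2)(\tau_1-g_1)=g_3=\tau_3-g_1g_2$, so $\mathcal A$ is
  spanned by $1,g_1,g_2,g_1g_2$. Thus any irreducible two-dimensional
  representation over $k$ is an isomorphism
  $\mathcal A\otimes k\cong M_2(k)$.

  In case (i), some product
  $\theta_1^{\pm1}\theta_2^{\pm1}\theta_3^{\pm1}$ equals $1$. Then
  $\mathcal A\otimes k$ has a one-dimensional representation, so it is
  not $M_2(k)$, and no triple generates $G$. In case (ii) no such product
  equals $1$, and there is no one-dimensional representation. So the
  representation
  \[
    g_1\mapsto\begin{pmatrix}\theta_1&1\\0&\theta_1^{-1}\end{pmatrix},\quad
    g_2\mapsto\begin{pmatrix}\theta_2&0\\c&\theta_2^{-1}\end{pmatrix},\qquad
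    c=\tau_3-\theta_1\theta_2-(\theta_1\theta_2)^{-1},
  \]
  is irreducible. Hence $\mathcal A$ is a quaternion algebra over $\FF_p$,
  necessarily split, in which $g_i$ has reduced trace $\tau_i$ and reduced
  norm $1$. So $T(\bC)$ is the set of isomorphisms
  $\mathcal A\cong M_2(\FF_p)$, and the automorphism group of $M_2(\FF_p)$
  is $\PGL_2(p)$.
\end{proof}

\begin{thm}[Bouw--Wewers]\label{main}
  Let $\bC$ be a triple of noncentral conjugacy classes of $\SL_2(p)$, and
  let $\Ni^{\rm bad}(\bC)\subset\Ni(\bC)$ be the set of covers with bad
  reduction.
\begin{itemize}
\item[(a)] If the order of some $C_i$ is divisible by $p$, then
  $\Ni^{\rm bad}(\bC)=\Ni(\bC)$.
\item[(b)] Otherwise
  \[
     |\Ni^{\rm bad}(\bC)|=
     \begin{cases}
        2&\text{if one of the twists of $\bC$ satisfies \eqref{cond},}\\
        0&\text{if none does.}
     \end{cases}
  \]
  In the first case, $\Ni^{\rm bad}(\bC)=\Ni(\bC)$.
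\end{itemize}
\end{thm}

\begin{proof}
  Part (a) holds because the inertia groups of $\pi^{\rm t}$ have order
  prime to $p$. In (b), if $|\epsilon\bC|=1$ for some twist, then no twist
  is hyperbolic and there are no covers. So we may assume that Lemma
  \ref{rigid}(ii) applies.

  Suppose that no twist is hyperbolic. Then \eqref{ineq} holds. By
  Proposition \ref{tameprop}(ii), there is a triple in $T(\bC)$ whose
  homomorphism $\pi\to G$ factors through $\pi^{\rm t}$. All triples in
  $T(\bC)$ are conjugate under $\GL_2(\FF_p)$, so their homomorphisms have
  the same kernel. Hence every cover has good reduction.

  Suppose that some twist is hyperbolic. Then \eqref{ineq} fails. Let
  $\Gamma$ be the group generated by a triple in $T(\bC)$. By Proposition
  \ref{tameprop}(i), the map $\pi\to\Gamma$ does not factor through
  $\pi^{\rm t}$. In particular, $p$ divides $|\Gamma|$. Since $\Gamma$
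  fixes no line, it has two different subgroups of order $p$. In a
  suitable basis these are the upper and the lower unipotent matrices, so
  $\Gamma=G$. Thus every triple in $T(\bC)$ defines a connected $G$-cover
  with bad reduction. The number of these covers is
  $[\PGL_2(p):\PSL_2(p)]=2$.
\end{proof}

In \cite{BW} the alternative in (b) is decided by testing \eqref{cond} on
$\bC$ alone. This agrees with Theorem \ref{main} if $|\bC|$ is maximal
among the twists of $\bC$. One can always reduce to that case. Indeed,
multiplying the monodromy by the quadratic character
$\gamma_i\mapsto\epsilon_i$ gives a bijection
$\Ni(\bC)\to\Ni(\epsilon\bC)$, as $G$ has no subgroup of index two. It
preserves the type of reduction, because the character factors through
$\pi^{\rm t}$. The same bijection shows that some normalization is
necessary. For $p=7$, the triple $(\tilde C(3),\tilde C(3),\tilde C(3))$
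has $\sum a_i=6$ and satisfies \eqref{cond}, whereas its twist
$(\tilde C(1),\tilde C(1),\tilde C(3))$ has $\sum a_i=14$.

\section{The stable reduction}\label{stablesec}

Let $f\in\Ni^{\rm bad}(\bC)$, where the $C_i$ may have order divisible by
$p$, and let $\Yb\to\Xb$ be its stable reduction. Let $B\subset G$ be the
group of upper triangular matrices, $\chi:B\to\FF_p^\times$ the lower
right entry, and $P$ the kernel of $\chi$. We use the following general
facts on three point covers whose group has order strictly divisible by
$p$. They are proved in \cite[\S\S1--2]{Wewers}, building on
\cite{Raynaud}.

\begin{itemize}
\item[(S1)] The curve $\Xb$ consists of $X$ and of projective lines, the
  \emph{tails}, attached to $X$ at distinct points. The singular points of
  $\Yb$ are the points above these nodes. There is a \emph{primitive} tail
  at $x_i$, $i\leq3$, if and only if $C_i$ has order prime to $p$. The
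  other tails are called \emph{new}, and are attached at points $x_j\in U$,
  $j>3$.
\item[(S2)] Over the tail at $x_j$, the curve $\Yb$ is a possibly
  disconnected $G$-Galois cover. It is wildly ramified at the node, with
  jump $\sigma_j>0$ in the upper numbering. On a primitive tail there is
  one more branch point, with class $C_j$. On a new tail there is none,
  and $\sigma_j>1$. We put $\sigma_i=0$ if there is no tail at $x_i$.
\item[(S3)] There is a component $\Yb_0$ above $X$ with inertia group $P$.
  It is purely inseparable of degree $p$ over a Galois cover $Z\to X$ with
  group $H\subset B/P$, which is \'etale outside the $x_j$. On $Z$ there is
  a logarithmic differential $\omega$, on which $H$ acts through
  $\FF_p^\times$. It has order $n_j\sigma_j-1$ above $x_j$, where $n_j$ is
  the ramification index, and no other zeros or poles.
\end{itemize}
Taking the degree of $\omega$ gives the vanishing cycle formula
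\begin{equation}\label{vc}
     \sigma_1+\sigma_2+\sigma_3+\sum_{j>3}(\sigma_j-1)=1.
\end{equation}
So $\sigma_j\leq1$ on primitive tails and $\sigma_j\leq2$ on new tails.

We determine the tails by counting sections, as in Proposition
\ref{tameprop}(i). Let $W\to\PP^1_k$ be a component of a tail cover which
meets $\Yb_0$ in a point $\eta$. Let $\Gamma\subset G$ be its group and
$\sigma$ its jump. Choose the coordinate $x$ on the tail so that the node
is $\infty$ and the other branch point, if any, is $0$. Let $w$ be the
weight of the class at $0$, with $w=0$ for a new tail, and put $t=1/x$. The
inertia group $I$ at $\eta$ satisfies $P\subset I\subset B$. Write
$|I|=pn$, and define $\mu\in\frac1n\ZZ$, modulo $\ZZ$, by
\[
     \chi(\gamma)\,\gamma(t^\mu)=t^\mu\qquad\text{for }\gamma\in I.
\]
The denominator of $\mu$ is $n$, which divides $p-1$.

Define $D$ by \eqref{D}. Its completion at $\infty$ has a basis of the form
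\[
      e=(t^{-\mu},0),\qquad e'=t^\mu(y,1),
\]
where $P$ acts on $y$ by the translations by $\FF_p$. So $y$ is an
Artin--Schreier generator over $k((t^{1/n}))$, and $\ord y<0$ (with
$\ord t=1$). The element $\det(e'^{(p)},e')=t^{(p+1)\mu}(y^p-y)$ is
invariant under $I$, whence $p\ord y\equiv-2\mu$ modulo $\ZZ$. If
$\ord y\in\frac1n\ZZ$, then also $\ord y\equiv-2\mu$, and we can increase
$\ord y$ by subtracting a multiple of $e$ from $e'$. After finitely many
steps $\ord y\notin\frac1n\ZZ$, and then $-\ord(y^p-y)$ is the jump
$\sigma$. We obtain
\begin{equation}\label{local}
   \sigma\equiv2\mu\bmod\ZZ,\qquad \ord y=-\sigma/p,\qquad
   \ord\det(e'^{(p)},e')=(p+1)\mu-\sigma.
\end{equation}

Fix a representative of $\mu$. Define a bundle with generic fiber $D$ as in
the proof of Proposition \ref{tameprop}(i), using the basis $e,e'$ at
$\infty$. It has degree zero, so it has two independent sections. Let
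$s\neq0$ be a section whose $e$-coefficient vanishes at $\infty$. If the
tail is primitive, let $s'\neq0$ be a section whose value at $0$ lies in
the marked line. With the degree given by \eqref{degs}, adding up the local
orders gives
\begin{equation}\label{bounds}
\begin{split}
   0&\geq\deg s\geq\min(1-\mu,\ \mu-\sigma/p)-w,\\
   0&\geq\deg s'\geq\min(-\mu,\ \mu-\sigma/p)+w.
\end{split}
\end{equation}
If one of these degrees is zero, then $\Gamma$ fixes a line in $k^2$.

\begin{lem}\label{newlem}
  For a new tail we have $\Gamma=G$, $\sigma=(p+1)/(p-1)$ and
  $\mu\equiv(\sigma-1)/2$. The curve $W$ is the smooth completion of
  $s_1^ps_2-s_1s_2^p=1$, with the linear action of $G$.
\end{lem}

\begin{proof}
  Since $W$ is \'etale over the affine line, $\Gamma$ is generated by
  elements of order $p$. So it is $P$ or $G$. If it is $P$, then $\sigma$
  is an integer, hence equal to $2$, and by \eqref{vc} there is no other
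  tail. Every component above the tail then contains only one node, so
  $\Yb_0$ is not connected to its conjugates. As $\Yb$ is connected,
  $\Gamma=G$.

  Take $0<\mu\leq1$. Since $\deg s<0$, we get $\mu<\sigma/p\leq2/p$. Thus
  $\mu=1/(p-1)$, and \eqref{local} gives $\sigma=(p+1)/(p-1)$. Now
  $\deg s\geq-1/(p(p-1))$, which means that $s_1/s_2$ has degree at most
  $p+1$. The function $\delta=\det(s^{(p)},s)=s_1^ps_2-s_1s_2^p$ is a
  nonzero element of $k[x]$. Writing $s=\alpha te+\beta e'$ with
  $\alpha,\beta\in k[[t]]$, we find
  \[
     \delta=\alpha^p\beta\,t^{p-1}-\alpha\beta^pt^2
            +\beta^{p+1}\det(e'^{(p)},e'),
  \]
  which is regular at $\infty$ by \eqref{local}. So $\delta$ is constant,
  and we may scale $s$ so that $\delta=1$. Then $s$ is an equivariant map
  from $W$ to the stated curve. On that curve $s_1/s_2$ has degree $p+1$,
  so the map is an isomorphism.
\end{proof}

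\begin{lem}\label{primlem}
  For a primitive tail with class $C$, put $\epsilon=1$ if
  $\mu\equiv(\sigma+1)/2$ and $\epsilon=-1$ if $\mu\equiv\sigma/2$. Then
  $\sigma=a(\epsilon C)/(p-1)$. If $C=\tilde C(l)$ then $\Gamma=G$. If
  $C=C(l)$ then $\Gamma=P\rtimes\langle g\rangle$ with $g\in C$.
\end{lem}

\begin{proof}
  Twisting by the quadratic character of $\sqrt x$ changes the signs of $C$
  and $\epsilon$. It affects neither $\sigma$ nor the existence of a fixed
  line. So to study these we may assume that $\epsilon=-1$ and
  $\mu=\sigma/2=m/(p-1)$, with an integer $0<m\leq(p-1)/2$. Then
  \eqref{bounds} reads $(1-2/p)\mu\leq w\leq\mu$, and so
  \[
        m-1<(p-1)w\leq m.
  \]
  If $w=l/(p-1)$, this says that $m=l$. If $w=l/(p+1)$, then
  $(p-1)w=l-2w$ with $0<2w<1$, and again $m=l$. Hence
  $(p-1)\sigma=2l=a(-C)$.

  If $C=C(l)$, we have found that $w=\mu$. So $\deg s'=0$ and
  $\Gamma\subset B$. Then $W/P$ is a tame cyclic cover branched only at $0$
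  and $\infty$, so its group is generated by the inertia at $0$. If
  $C=\tilde C(l)$, the elements of $C$ do not normalize $P$, so $\Gamma=G$.
\end{proof}

For a class $C$ of trace $-2$ we put $a(C)=0$.

\begin{thm}\label{stablethm}
  Let $f\in\Ni^{\rm bad}(\bC)$. Then exactly one twist $\epsilon\bC$ is
  hyperbolic, and none of its classes has trace $2$. Put
  $a_i=a(\epsilon_iC_i)$ and $d=(p-1-a_1-a_2-a_3)/2$.
\begin{itemize}
\item[(i)] We have $\sigma_i=a_i/(p-1)$ for $i\leq3$, and there are $d$ new
  tails. The tail covers are as in Lemmas \ref{newlem} and \ref{primlem}.
\item[(ii)] The new tails are attached at the zeros of the hypergeometric
  polynomial
  \[
     u=\sum_{r=0}^d\frac{(-d)_r\,(d+1+a_1+a_2)_r}{(1+a_1)_r\;r!}\,x^r,
     \qquad (c)_r=c(c+1)\cdots(c+r-1).
  \]
\item[(iii)] The curve $Z$ is a component of the Kummer cover
  $z^{p-1}=x^{b_1}(x-1)^{b_2}u$, where $b_i=a_i/2+(1+\epsilon_i)(p-1)/4$.
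  Moreover, $\omega=v\,{\rm d}x/(x(x-1))$, where
  $v^{p-1}=c\,x^{a_1}(x-1)^{a_2}u^2$ for some $c\in k^\times$.
\end{itemize}
\end{thm}

\begin{proof}
  Let $\mu_j$ be the invariant $\mu$ of the tail at $x_j$. If there is no
  tail at $x_i$, put $\mu_i=w(C_i)\in\{0,1/2\}$. For $i\leq3$ define
  $\epsilon_i$ by the rule of Lemma \ref{primlem}. If there is no tail at
  $x_i$, this makes $\epsilon_iC_i$ a class of trace $-2$. So
  $\sigma_i=a(\epsilon_iC_i)/(p-1)$ in all cases.

  The character $\chi$ is faithful on $H$ and presents $Z\to X$ as a Kummer
  cover. Its local exponents are the $\mu_j$, up to a common sign. Indeed,
  since the generic fiber is smooth, an element of order prime to $p$ which
  fixes a node on $\Yb_0$ acts on the two tangent lines by inverse roots of
  unity. These lie in $\FF_p$, so they do not change on passing to $Z$ and
  to $W/P$. At a point $x_i$ without a tail, the stabilizer is an inertia
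  group of $f$, which is $P$ or $\pm P$ according as $\mu_i$ is $0$ or $1/2$.

  The exponents of a Kummer cover of $X$ add up to an integer. By
  \eqref{vc} and Lemma \ref{newlem},
  \[
      \sum_j\mu_j\;\equiv\;\frac{1+\#\{\,i\mid\epsilon_i=1\,\}}{2}\mod\ZZ.
  \]
  Hence $\epsilon_1\epsilon_2\epsilon_3=1$, and $\epsilon\bC$ is a twist.
  Since $1-2w(\epsilon_iC_i)\leq\sigma_i$, formula \eqref{vc} gives
  $|\epsilon\bC|\geq1$, and Lemma \ref{rigid}(i) excludes equality. So
  $\epsilon\bC$ is the unique hyperbolic twist. Part (i) now follows from
  \eqref{vc}.

  Put $u=\prod_{j>3}(x-x_j)$ for the moment. The exponents $\mu_j$ give the
  equation of $Z$. The form $\omega^{p-1}$ descends to $X$ and has order
  $(p-1)(\sigma_j-1)$ at $x_j$, which gives the formula for $\omega$. It
  remains to identify $u$ up to a constant factor. For this we repeat the
  residue computation of \cite[\S2]{BW}, which is credited there to Beukers
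  and Ihara.

  Put $Q=x^{1+a_1}(x-1)^{1+a_2}$, so that $\omega=v^p\,{\rm d}x/(cQu^2)$.
  The Cartier operator fixes $\omega$, hence sends ${\rm d}x/(cQu^2)$ to
  ${\rm d}x/(x(x-1))$. Therefore ${\rm d}x/(Qu^2)$ has no residue at the
  zeros of $u$. This means that $(Qu')'$ vanishes at these zeros. Comparing
  degrees and leading coefficients, we get
  \[
    x(x-1)u''+\bigl((2+a_1+a_2)x-1-a_1\bigr)u'=d(d+1+a_1+a_2)\,u.
  \]
  So the coefficients of $u$ satisfy
  \[
     (r+1)(r+1+a_1)\,u_{r+1}=(r-d)(r+d+1+a_1+a_2)\,u_r.
  \]
  The factors on the left are nonzero for $0\leq r<d$, because $d+a_1<p$.
  This proves (ii) and (iii).
\end{proof}

If all three classes have order divisible by $p$, then $a_1=a_2=a_3=0$ and
$u=\sum_r\binom{(p-1)/2}{r}^2x^r$ is the Hasse polynomial. Dividing by
$\pm I$ gives the stable reduction of the modular cover $X(2p)\to X(2)$.
This is the starting point in \cite{BW} for the application to $X_0(p)$, to
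which we have nothing to add.

\begin{thebibliography}{99}

\bibitem{Biswas} I.~Biswas, A criterion for the existence of a parabolic
  stable bundle of rank two over the projective line, \emph{Internat. J.
  Math.} 9 (1998), 523--533.

\bibitem{BW} I.~I.~Bouw and S.~Wewers, Stable reduction of modular curves,
  in: \emph{Modular curves and abelian varieties}, Progr. Math. 224,
  Birkh\"auser, 2004. We follow the numbering of arXiv:math/0210363; the
  main theorem is quoted as Theorem 6.6 in \cite{Chen}.

\bibitem{BrennerKaid} H.~Brenner and A.~Kaid, An explicit example of
  Frobenius periodicity, arXiv:1011.4186.

\bibitem{BrinkmannKaid} D.~Brinkmann and A.~Kaid, Rank-2 syzygy bundles on
  Fermat curves and an application to Hilbert--Kunz functions,
  arXiv:1410.0872.

\bibitem{Chen} W.~Y.~Chen, Stable reduction and large Nielsen orbits on
  generalized Markoff surfaces, arXiv:2610.16407.

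\bibitem{DJ} A.~Dhillon and S.~Joyner, Pullback of parabolic bundles and
  covers of $\PP^1\setminus\{0,1,\infty\}$, arXiv:1009.3595.

\bibitem{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe
  fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Lang} S.~Lang, Algebraic groups over finite fields, \emph{Amer. J.
  Math.} 78 (1956), 555--563.

\bibitem{LS} H.~Lange and U.~Stuhler, Vektorb\"undel auf Kurven und
  Darstellungen der algebraischen Fundamentalgruppe, \emph{Math. Z.} 156
  (1977), 73--83.

\bibitem{Macbeath} A.~M.~Macbeath, Generators of the linear fractional
  groups, in: Proc. Sympos. Pure Math. 12, Amer. Math. Soc., 1969, 14--32.

\bibitem{MS} V.~B.~Mehta and C.~S.~Seshadri, Moduli of vector bundles on
  curves with parabolic structures, \emph{Math. Ann.} 248 (1980), 205--239.

\bibitem{Monsky} P.~Monsky, Mason's theorem and syzygy gaps, \emph{J.
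  Algebra} 303 (2006), 373--381.

\bibitem{Raynaud} M.~Raynaud, Sp\'ecialisation des rev\^etements en
  caract\'eristique $p>0$, \emph{Ann. Sci. \'Ecole Norm. Sup.} 32 (1999),
  87--126.

\bibitem{Wewers} S.~Wewers, Three point covers with bad reduction, \emph{J.
  Amer. Math. Soc.} 16 (2003), 991--1032.

\end{thebibliography}

\end{document}
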